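# A convergent moment method for stochastic ensembles with delayed couplings: FitzHugh–Nagumo model

Claude

*Autonomous unpublished manuscript*

## Abstract

Hasegawa's augmented moment method (AMM) describes $N$ noisy, delay-coupled FitzHugh–Nagumo (FN) neurons by $8(m+1)$ deterministic equations. We prove that AMM converges, as $m\to\infty$, to the moments of a different system, a feed-forward chain with independent noises. It is therefore inexact at the leading order in the noise intensity $\beta$, and for $N=2$ its limiting synchronization ratio is identically zero. We construct a replacement with $4m+16$ equations. On any finite time interval it gives the local and global variances of the nonlinear ensemble with scaled error $O(\beta^2+m^{-3/2})$, uniformly in $N$, for every coupling and delay. For smooth driving, $m^{-3/2}$ improves to an arbitrary inverse power of $m$. Near a stable rest state the estimate persists, for fixed $N$, over times exponentially long in $\beta^{-2}$. Near a stable synchronous oscillation, the period average of the synchronization ratio differs from unity by a quantity of order $\min(1,\sqrt{N/t})$, up to times of order $\beta^{-1/2}$.

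## I. INTRODUCTION

Noise and transmission delay act together in many physical and biological systems, and are modeled by stochastic delay differential equations (SDDEs). For linear SDDEs much is known. The stationary correlation follows from a boundary-value problem on one delay interval [1,2], equations for the transient covariance are available [3], and algebraic conditions for second-moment stability boundaries have recently been derived [4].

Neuron ensembles are harder, because they are nonlinear, large and usually far from stationarity. Gaussian mean-field models of delay-coupled FN neurons [5,6] and the linear-noise approximation with delay [7] have been derived formally and tested by simulation. Rigorous mean-field limits are known with delay [8] and, for FN neurons without delay, uniformly in time [9]. These limits show that neurons decorrelate as $N\to\infty$. Synchronization in a finite ensemble, however, is measured by the remaining correlation, which is typically of order $1/N$.

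There is also a computational difficulty, since even the linear covariance is infinite-dimensional. Expanding the history in $m$ polynomials [10] leads to $O(m^2)$ covariance equations. Very fast convergence has been reported for the stationary, constant-coefficient problem, both for that approach [11] and for a spectral treatment of the lag variable [12]. A firing ensemble requires transient covariances with time-dependent coefficients.

Hasegawa [13,14] addressed these problems with AMM, a hierarchy for correlations at the lags $0,\tau,\dots,m\tau$, where $\tau$ is the delay. No error estimate was given. For the scalar linear model he found numerically that AMM departs from the exact variance at intermediate delays [13].

This paper gives a moment method whose error, measured against the nonlinear ensemble itself, is bounded in terms of $\beta$, $m$ and time, uniformly in $N$. We know of no earlier bound of this kind for a delayed ensemble. Section II presents the method and the bound. Section III identifies the limit of AMM and derives the long-time behavior of the synchronization. Section IV contains conclusions, and the proofs are in the appendices.

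## II. FN NEURON ENSEMBLE

### A. Model and definitions

For $N\ge2$ and $\tau>0$ we consider

$$dx_i=\Big[F(x_i)-cy_i+w\sum_jJ_{ij}G(x_j(t-\tau))+I(t)\Big]dt+\beta\chi(t)\,dW_i,\tag{1}$$

$$dy_i=(b\,x_i-d\,y_i)\,dt,\tag{2}$$

where $J_{ij}=(1-\delta_{ij})/(N-1)$ and $b,c,d>0$. The function $F$ is a cubic with negative leading coefficient, $G$ is a logistic sigmoid, the input $I$ is bounded, and the $W_i$ are independent Wiener processes. All neurons share one constant, deterministic history for $t\le0$. The envelope $\chi\in[0,1]$ vanishes for $t<0$. The model of Ref. [14] is the case in which $\chi$ is the unit step and $I$ is a square pulse.

With $X=N^{-1}\sum_ix_i$, the quantities of interest are

$$\mu=\langle X\rangle,\qquad\gamma=\operatorname{Var}x_i,\qquad\rho=\operatorname{Var}X,\qquad S=\frac{N\rho/\gamma-1}{N-1}.\tag{3}$$

The synchronization ratio $S$ is the correlation coefficient of two distinct neurons. The covariance matrix of the $x_i$ has two eigenvalues $\lambda_\pm$, and

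$$\lambda_+=N\rho,\qquad\lambda_-=\frac{N(\gamma-\rho)}{N-1},\qquad S=\frac{\lambda_+-\lambda_-}{\lambda_++(N-1)\lambda_-}.\tag{4}$$

The corresponding eigenvalues of $J$ are $\kappa_+=1$ and $\kappa_-=-1/(N-1)$.

Let $(\bar x,\bar y)$ be the common trajectory for $\beta=0$. Since $G$ and $I$ are bounded, the Lyapunov function $bx^2+cy^2$ shows that this trajectory is bounded. For $\beta\le1$ it also bounds every moment of $(x_i,y_i)$, uniformly in $t$ and $N$. Put $\mathbf e=(1,0)^T$ and

$$A(t)=\begin{pmatrix}F'(\bar x(t))&-c\\ b&-d\end{pmatrix},\qquad g(t)=wG'(\bar x(t-\tau)).\tag{5}$$

Both $A$ and $g$ are bounded and Lipschitz on $\mathbb R$. Small deviations in the mode $\kappa=\kappa_\pm$ obey

$$\dot Y(t)=A(t)Y(t)+\kappa g(t)\,\mathbf e\,Y_1(t-\tau).\tag{6}$$

Let $R_\pm(t,u)$ be the matrix solution of Eq. (6) that vanishes for $t<u$ and equals the identity at $t=u$. Let $\Phi(t,u)$ be the propagator of $\dot Y=AY$, which is defined for either order of $t$ and $u$. We set

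$$r_\pm=\mathbf e^TR_\pm\mathbf e,\qquad p_\pm(t)=\int_0^t\chi(u)^2r_\pm(t,u)^2\,du.\tag{7}$$

### B. Equations of motion

Fix a mode and drop its label. The process $Z(t)=\int_0^t\chi(u)R(t,u)\mathbf e\,dW(u)$ has $\langle Z_1^2\rangle=p$. For $0\le s\le\tau$ define

$$P(t)=\langle Z(t)Z(t)^T\rangle,\quad H(t,s)=\langle Z(t)Z_1(t-s)\rangle,\quad K(t,s)=\langle Z(t-s)Z_1(t-\tau)\rangle,$$

and introduce $V$ by

$$H(t,s)=\Phi(t,t-s)V(t,s).\tag{8}$$

We differentiate each two-time correlation only with respect to its later time. The new noise is then independent of the other factor and drops out. Together with Itô's formula for $P$, this gives

$$K(t,s)=\Phi(t-s,t-\tau)P(t-\tau)\mathbf e+\kappa\int_s^\tau\Phi(t-s,t-\sigma)\,\mathbf e\,g(t-\sigma)H_1(t-\tau,\sigma)\,d\sigma,\tag{9}$$

$$\dot P=AP+PA^T+\kappa g(t)\big[K(t,0)\mathbf e^T+\mathbf eH(t,\tau)^T\big]+\chi^2\mathbf e\mathbf e^T,\tag{10}$$

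$$(\partial_t+\partial_s)V=f,\qquad V(t,0)=P(t)^T\mathbf e,\tag{11}$$

where $f(t,s)=\kappa g(t)\Phi(t-s,t)\,\mathbf e\,K_1(t,s)$. These equations are closed and involve no lag beyond $\tau$.

Only the transport equation (11) will be approximated. Let $\ell_j$ be the orthonormal Legendre polynomials on $[0,\tau]$, with $\ell_j(\tau)>0$. We write $V=\sum_{j<m}V_j(t)\ell_j(s)$ and use the upwind Galerkin rule [15]:

$$\dot V_j=-\sum_{k<m}D_{jk}V_k+\ell_j(0)P^T\mathbf e+\int_0^\tau f\,\ell_j\,ds,\tag{12}$$

$$D_{jk}=\frac{\sqrt{(2j+1)(2k+1)}}{\tau}\times\begin{cases}(-1)^{j+k},&k\le j,\\ 1,&k>j.\end{cases}$$

From now on $P^\pm$ denotes the solution of Eqs. (8)–(10) and (12), with all unknowns zero for $t\le0$. All four entries of $P^\pm$ are retained, and symmetry is not imposed. Appendix B relies on this choice.

The noise-induced shift of the mean is found from $\Gamma=[P^+_{11}+(N-1)P^-_{11}]/N$ by solving

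$$\dot\nu=A\nu+g\,\mathbf e\,\nu_1(t-\tau)+\tfrac12\mathbf e\big[F''(\bar x(t))\Gamma(t)+wG''(\bar x(t-\tau))\Gamma(t-\tau)\big],\tag{13}$$

with $\nu=0$ for $t\le0$.

### C. Summary of the method

The level-$m$ approximation is

$$\mu\simeq\bar x+\beta^2\nu_1,\qquad\gamma\simeq\beta^2\Gamma,\qquad\rho\simeq\beta^2P_{11}^+/N.$$

We write $S_m$ for the resulting ratio. There are $2m+4$ equations for each mode, four for a fundamental matrix giving $\Phi$, and two each for $(\bar x,\bar y)$ and $\nu$. The total is $4m+16$, and the only delay in the moment equations is $\tau$. Their coefficients are integrals along the noise-free trajectory.

The error depends on two properties of that trajectory.

**(A) Regularity of order $n\ge1$.** Either $n=1$ and $\chi$ is the unit step, or $A$, $g$ and $\chi^2$ have bounded derivatives on $\mathbb R$ up to order $n$.

**(B) Memory time $L$.** For some $M$ and $1\le L\le T$,

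$$|R_\pm(t,u)|\le Me^{-(t-u)/L}\qquad(0\le u\le t\le T).$$

The setting of Ref. [14] satisfies (A) with $n=1$. Every $n$ is allowed if the history is an equilibrium and $I,\chi$ vanish for $t\le0$ and have bounded derivatives of all orders.

Below, $C$, $\alpha$ and $\alpha_0$ are positive constants, and the first two may change from line to line. They depend on the model, on the bounds in (A) and on $M$. They do not otherwise depend on $N,T,L,\beta$ or $m$.

**Theorem 1.** *Assume (A) and (B). If $\beta^2L^3\min\{T,\ln(NT)\}\le\alpha_0$, then for $t\le T$*

$$|\beta^{-2}\lambda_\pm(t)-p_\pm(t)|\le C\beta^2L^4.\tag{14}$$

*If $m^{n+1/2}\ge CL$, then for $t\le T$*

$$|P^\pm_{11}(t)-p_\pm(t)|\le CL^2m^{-n-1/2}.\tag{15}$$

*Suppose both conditions hold, and put $\mathcal E=\beta^2L^4+L^2m^{-n-1/2}$. Then*

$$|\gamma-\beta^2\Gamma|\le C\beta^2\mathcal E,\qquad\Big|\rho-\frac{\beta^2P^+_{11}}N\Big|\le\frac{C\beta^2\mathcal E}N,\qquad|\mu-\bar x-\beta^2\nu_1|\le C\beta^2L\mathcal E.\tag{16}$$

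*If also $\mathcal E\le\alpha_0$ and $\chi=1$ on $[t-1,t]$, then*

$$|S(t)-S_m(t)|\le CL\mathcal E/N.\tag{17}$$

The proof is given in Appendices A and B. For fixed $T$, Gronwall's inequality gives (B) with $L=1$ and an $M$ independent of $N$. Thus on finite intervals **no assumption on $w$, $\tau$ or stability is needed**. The factor $1/N$ in Eq. (17) shows that the method resolves the synchronization however large the ensemble is.

## III. MODEL CALCULATIONS

All calculations in this section are analytical, and $\chi$ is the unit step.

### A. Effects of coupling ($w$) and delay ($\tau$)

Solving Eq. (6) by steps gives a finite expansion $r_\pm=\sum_k\kappa_\pm^kr^{(k)}$. Here $r^{(k)}$ is the response that has passed through $k$ delayed connections. Hence

$$p_\pm(t)=\sum_{k,l}\kappa_\pm^{k+l}\int_0^tr^{(k)}(t,u)\,r^{(l)}(t,u)\,du.\tag{18}$$

AMM uses coefficients $\hat A,\hat g$, formed from $a(t)$ and $wu_1(t-\tau)$ of Ref. [14], which tend to $A,g$ as $\beta\to0$. Let $\hat r^{(k)}$ be the corresponding responses.

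**Theorem 2.** *For $m\ge1$ and $t\le m\tau$, a solution of the level-$m$ AMM satisfies*

$$\lambda^{\rm AMM}_\pm(t)=\beta^2\sum_k\kappa_\pm^{2k}\int_0^t\hat r^{(k)}(t,u)^2\,du.\tag{19}$$

*In this range $S^{\rm AMM}\ge0$ for all $N$, and $S^{\rm AMM}\equiv0$ for $N=2$. Moreover, as $\theta\downarrow0$,*

$$\lim_{\beta\to0}S(\tau+\theta)=\frac{wG'(\bar x(0))\,\Phi_{11}(\tau,0)}{(N-1)\,p_+(\tau)}\,\theta^2+O(\theta^3),\tag{20}$$

*whereas $\lim_{\beta\to0}S^{\rm AMM}(\tau+\theta)=O(\theta^3)$ for every $m\ge2$.*

The proof is in Appendix C. Whenever $w\Phi_{11}(\tau,0)\ne0$, neither raising the level nor lowering the noise makes AMM exact. When this product is negative, the neurons become anticorrelated, which Eq. (19) cannot describe.

AMM retains only the terms $k=l$ of Eq. (18). The cause lies in Eqs. (B7) and (B8) of Ref. [14], where the correlation between the present state and past noise is set to zero. That correlation is the response function. The lag-$k\tau$ equation for each mode therefore lacks the source $\beta^2R_\pm(t,t-k\tau)\mathbf e\mathbf e^T$ for $t>k\tau$.

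This also explains the discrepancy seen in Ref. [13]. For $dx=[-ax+wx(t-\tau)]dt+\beta\,dW$ with $|w|<a$, the analogue of Eq. (19) tends at long times to

$$\beta^2\sum_k\binom{2k}k\frac{w^{2k}}{(2a)^{2k+1}}=\frac{\beta^2}{2\sqrt{a^2-w^2}}.$$

This value is independent of $\tau$, and equals the $\tau\to\infty$ limit of the exact variance [1]. The omitted terms are small when responses with different $k$ overlap little.

### B. Effects of noise ($\beta$)

The noise intensity determines how long Theorem 1 applies. We consider the two regimes of Ref. [14], defined as follows.

**Non-oscillating (NOSC) state.** The noise-free trajectory converges exponentially to an equilibrium, at which Eq. (6) is exponentially stable for both modes.

**Oscillating (OSC) state.** It converges exponentially to a nonconstant periodic solution $z^o=(x^o,y^o)$ of the system with constant input. For $\kappa_+$ the Floquet multiplier 1 is simple. All other multipliers, of both modes, lie inside the unit circle.

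Appendix D shows that in the NOSC state (B) holds with $M$ and $L$ independent of $T$. The truncation error (15) is then uniform for all time. We obtain $\mathcal E=O(\beta^2+m^{-n-1/2})$ for

$$T\le\max\{\alpha\beta^{-2},\;N^{-1}e^{\alpha/\beta^2}\},\tag{21}$$

where the fixed $L$ has been absorbed in the constants.

In the OSC state (B) holds with $L=T$ and fixed $M$. Equation (14) then applies for $T\le\alpha\beta^{-1/2}$.

In both states the constants depend on $N$ only through the decay bound for $R_-$. That bound is uniform for large $N$ if Eq. (6) is exponentially stable at $\kappa=0$.

### C. Effects of size ($N$)

We write $a\asymp b$ when $a/b$ lies between two positive constants.

**Theorem 3.** *In the NOSC state, $|S(t)|\le C/N$ for small $\beta$ and $1\le t\le T$, with $T$ as in Eq. (21). In the OSC state there is a constant $D>0$ such that*

$$p_+(t)=D\,t\,\dot x^o(t)^2+O(1),\qquad p_-(t)\asymp1\qquad(t\ge1),\tag{22}$$

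*and the nonlinear ensemble satisfies*

$$1-S(t)\asymp\frac N{N+t\,\dot x^o(t)^2}\qquad(1\le t\le\alpha\beta^{-1/2}).\tag{23}$$

*If the zeros of $\dot x^o$ are simple, the average $\sigma_s(t)$ of $S$ over a period that lies in this range and ends at $t$ obeys*

$$1-\sigma_s(t)\asymp\min\{1,\sqrt{N/t}\}.\tag{24}$$

The proof is in Appendix D. The mechanism is diffusion of the collective phase, which has been established for mean-field systems without delay in Ref. [16]. The constant $D$ is the mean square of the phase response of the delayed oscillator [17].

In particular $\lim_{t\to\infty}\lim_{\beta\to0}\sigma_s=1$, with a crossover at times proportional to $N$. In the level-5 calculation of Ref. [14], at $\beta=0.01$, the peaks of $S$ level off at 0.098. Theorem 3 excludes any such ceiling in the weak-noise limit of a stable oscillation. In that limit, strong synchronization develops throughout the OSC state and is not confined to the transition.

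## IV. CONCLUSIONS AND DISCUSSIONS

AMM omits the interference between responses that have passed through different numbers of delayed connections. Working within a single delay interval restores these terms. The resulting $4m+16$ equations approximate the mean, the fluctuations and the synchronization of the nonlinear ensemble, with errors controlled uniformly in $N$. No Gaussian form has been assumed for the distribution.

The results have several limitations. The constants have not been evaluated, and no numerical test is reported. The coefficients of Eq. (12) require quadratures, so the number of equations is not a complete measure of cost. The long-time statements assume the stability properties of Sec. III B, which we have not verified at the parameter values of Ref. [14]. The range $t\le\alpha\beta^{-1/2}$ is not claimed to be optimal. Finally, an expansion about the noise-free trajectory does not describe the suppression of oscillations by finite noise near the transition.

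## APPENDIX A: DERIVATION OF EQ. (14) AND THE MEAN

Put $\varepsilon=\beta^2L^3$, which is small by hypothesis, and $v_i=x_i-\bar x$. Let $h_1(t,v)$ and $h_2(t,v)$ be the remainders of $F$ and $wG$ after linearization at $\bar x(t)$. Variation of constants gives

$$v(t)=\beta\xi(t)+\int_0^t\mathbf r(t,u)\,\mathcal N(u)\,du,\qquad\xi(t)=\int_0^t\mathbf r(t,u)\chi(u)\,dW(u),\tag{A1}$$

where

$$\mathcal N_i(u)=h_1(u,v_i(u))+\sum_jJ_{ij}h_2(u-\tau,v_j(u-\tau)),\qquad\mathbf r_{ij}=r_-\delta_{ij}+\frac{r_+-r_-}N.$$

By (B), $|\mathbf r_{ij}|\le3Me^{-(t-u)/L}\Omega_{ij}$. The matrix $\Omega_{ij}=(\delta_{ij}+2/N)/3$ is doubly stochastic. Products and convex combinations of such matrices are again doubly stochastic and have Euclidean operator norm at most 1. This is the source of the uniformity in $N$.

### 1. A cutoff system

Choose a smooth $\psi$ equal to 1 on $[-1,1]$ and to 0 outside $[-2,2]$. Replace each $h$ by $\tilde h=h\,\psi(v/\varrho)$, and call the resulting solution $\tilde v$. For $\varrho\le1$,

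$$|\partial_v\tilde h|\le C\min(|v|,\varrho),\qquad|\partial_v^k\tilde h|\le C\varrho^{2-k}\quad(k=2,3,4).$$

Take $\varrho$ to be a sufficiently small fixed multiple of $1/L$. The last term of Eq. (A1) then has Lipschitz constant at most $1/2$ in each norm $\|v\|_q=\sup_{t\le T}\max_i\langle|v_i(t)|^q\rangle^{1/q}$, $q\ge2$. Since $\xi$ is Gaussian with variances at most $CL$,

$$\|\tilde v\|_q\le C\beta\sqrt{qL},\qquad\|\tilde v-\beta\xi\|_q\le CL\|\tilde v\|_{2q}^2\le Cq\beta^2L^2.\tag{A2}$$

In particular $|\langle\tilde v_i\rangle|\le C\beta^2L^2$. Markov's inequality, with $q$ a small multiple of $1/\varepsilon$, gives

$$\Pr(|\tilde v_i(t)|>\varrho)\le Ce^{-\alpha/\varepsilon}.\tag{A3}$$

### 2. Variances

A square-integrable Wiener functional $\Psi$ with square-integrable Malliavin derivative $\mathcal D_u\Psi$ satisfies [18]

$$\int|\langle\mathcal D_u\Psi\rangle|^2du\le\operatorname{Var}\Psi\le\int\langle|\mathcal D_u\Psi|^2\rangle\,du.\tag{A4}$$

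The left side is the variance of the first Wiener chaos, and the right inequality is the Gaussian Poincaré inequality. A related use of derivatives to bound mean-field correlations appears in Ref. [19].

Write $\mathcal D_u\tilde v(t)=\beta\chi(u)\tilde{\mathbf r}(t,u)$. Differentiating Eq. (A1) and iterating gives a Neumann series for $\tilde{\mathbf r}$ whose zeroth term is $\mathbf r$. The $(i,j)$ entry of the $k$th term is a sum of integrals of deterministic weights, each multiplied by $k$ factors of the form $\partial_v\tilde h(\tilde v_l)$. Convolving the exponentials in (B) bounds the total absolute weight by

$$C(CL)^ke^{-(t-u)/2L}\Big[\big(\Omega\tfrac{1+J}2\big)^k\Omega\Big]_{ij}.$$

Each random factor has three bounds:

- Its modulus is at most $C\varrho$.
- Its root mean square is at most $C\beta\sqrt L$.
- Its mean has modulus at most $C(|\langle\tilde v_l\rangle|+\langle\tilde v_l^2\rangle/\varrho)\le C\beta^2L^2$.

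To estimate the root mean square of a term, use the second bound for one factor and the first for the others. To estimate its mean, use the third bound if $k=1$. If $k\ge2$, use the second bound for two factors and the first for the others. The series converge geometrically by the choice of $\varrho$, so

$$\langle|\tilde{\mathbf r}_{ij}-\mathbf r_{ij}|^2\rangle^{1/2}\le C\sqrt\varepsilon\,e^{-(t-u)/2L}\Omega'_{ij},\qquad|\langle\tilde{\mathbf r}_{ij}\rangle-\mathbf r_{ij}|\le C\varepsilon\,e^{-(t-u)/2L}\Omega'_{ij},$$

with $\Omega'$ doubly stochastic.

For a unit vector $\mathbf a\in\mathbb R^N$, it follows that both $|\langle\mathbf a^T\tilde{\mathbf r}\rangle|^2$ and $\langle|\mathbf a^T\tilde{\mathbf r}|^2\rangle$ equal $|\mathbf a^T\mathbf r|^2+O(\varepsilon e^{-(t-u)/L})$. Equation (A4) yields

$$\operatorname{Var}(\mathbf a\cdot\tilde v)=\beta^2\operatorname{Var}(\mathbf a\cdot\xi)+O(\beta^2\varepsilon L).\tag{A5}$$

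The choices $\mathbf a\propto(1,\dots,1)$ and $\mathbf a\propto(1,-1,0,\dots,0)$ give Eq. (14) for the cutoff system.

### 3. The mean

Let $\Gamma_0=[p_++(N-1)p_-]/N$. Equations (A2) and (A5), with $\langle\xi_i^3\rangle=0$, give

$$\langle\tilde v_i^2\rangle=\beta^2\Gamma_0+O(\beta^4L^4),\qquad\langle\tilde v_i^3\rangle=O(\beta^4L^3),\qquad\varrho^{-2}\langle\tilde v_i^4\rangle=O(\beta^4L^4).$$

Average Eq. (A1) and expand $\tilde h$ to third order at 0, where it coincides with $h$. We obtain

$$\langle\tilde v_i\rangle=\beta^2\nu^0_1+O(\beta^4L^5),\tag{A6}$$

where $\nu^0$ solves Eq. (13) with $\Gamma_0$ in place of $\Gamma$.

### 4. Removal of the cutoff

*Case $\varepsilon T\le\alpha_0$.* The cutoff solution obeys Eqs. (1) and (2) with an additional force involving $\tilde h-h$. By Eqs. (A2) and (A3), its $\|\cdot\|_8$ norm is at most $Ce^{-\alpha/\varepsilon}$. Since $F'$ is bounded above and $G'$ is bounded, Gronwall's inequality gives $\|v-\tilde v\|_8\le Ce^{CT-\alpha/\varepsilon}$.

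The coefficients of the two variational equations therefore differ by at most $Ce^{CT-\alpha/\varepsilon}$ in root mean square. By the same bounds on $F'$ and $G'$, the $2\times2$ blocks of both propagators are dominated by the entries of the deterministic matrix $e^{C(t-u)(1+J)}$. This matrix is $e^{2C(t-u)}$ times a doubly stochastic one. In particular, both solutions have bounded Malliavin derivatives. Duhamel's formula and Eq. (A4) now give

$$[\operatorname{Var}\mathbf a\cdot(v-\tilde v)]^{1/2}\le C\beta e^{CT-\alpha/\varepsilon}.$$

For small $\alpha_0$ the exponential is at most $e^{-\alpha/2\varepsilon}$. Since $L\le T\le\alpha_0/\varepsilon$, the changes in variance and mean lie within the errors of Eqs. (A5) and (A6).

*Case $\varepsilon\ln(NT)\le\alpha_0$.* Integrating the cutoff equations over a unit time interval shows that the first bound in Eq. (A2) also holds for the supremum over that interval. A union bound then shows that $v=\tilde v$ on $[0,T]$ outside an event of probability $CNTe^{-\alpha/\varepsilon}$. The uniform fourth moments give

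$$\Big\langle\sum_i|v_i-\tilde v_i|^2\Big\rangle\le CN\big(NTe^{-\alpha/\varepsilon}\big)^{1/2}.$$

Here $N,T,L\le e^{\alpha_0/\varepsilon}$ and $\beta^2\ge\varepsilon e^{-3\alpha_0/\varepsilon}$. For small $\alpha_0$ this difference is again within the stated errors.

Thus Eqs. (A5) and (A6) hold for $v$, which proves Eq. (14).

## APPENDIX B: DERIVATION OF EQS. (15)–(17)

In this appendix $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(0,\tau)$. Let $\Pi$ be the orthogonal projection on polynomials of degree less than $m$, and put

$$E_m(v)=\|v-\Pi v\|+|(v-\Pi v)(\tau)|.$$

Take $P,K,V,f$ from the level-$m$ solution. Let $U$ solve the transport equation (11) exactly, with these $f$ and $P$ and with zero initial data. Define

$$\Delta=V-U,\qquad\delta^2=\sup_{t\le T}\Big[\|\Delta(t,\cdot)\|^2+\int_{t-\tau}^t|\Delta(u,\tau)|^2du\Big]<\infty.$$

We first bound $\delta$ by the roughness of $U$, and then bound that roughness in terms of $\delta$.

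### 1. Polynomial approximation

For $m>n$, with TV denoting total variation,

$$E_m(v)\le Cm^{-1/2}\|v'\|,\qquad E_m(v)\le Cm^{-n-1/2}\,\mathrm{TV}(v^{(n)}).\tag{B1}$$

To see this, let $\mathsf P_j=\ell_j/\ell_j(\tau)$. Its primitive is $\tau(\mathsf P_{j+1}-\mathsf P_{j-1})/(4j+2)$, and Stieltjes' inequality states that $|\mathsf P_{j+1}-\mathsf P_{j-1}|\le Cj^{-1/2}$ [20]. Integrating by parts $k+1$ times gives

$$|(v,\mathsf P_j)|\le Cj^{-k-3/2}\,\mathrm{TV}(v^{(k)})\qquad(j>k).$$

Summing squares, with $k=0$ and $k=n$, bounds $\|v-\Pi v\|$. For the endpoint, the identity $\sum_{j<m}\ell_j(\tau)\ell_j=\frac12(\mathsf P_m+\mathsf P_{m-1})'$ gives

$$(v-\Pi v)(\tau)=\tfrac12(v',\mathsf P_m+\mathsf P_{m-1}).$$

Apply either the Cauchy–Schwarz inequality or the coefficient bound for $v'$ with $k=n-1$.

### 2. Stability of the transport scheme

We claim that

$$\delta\le C\sup_{t\le T}E_m(U(t,\cdot)).\tag{B2}$$

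It suffices to treat one component and to rescale to $\tau=1$. Put $\omega=V-\Pi U$ and $\eta(t)=(U-\Pi U)(t,1)$. Note that $D_{jk}=(\ell_k',\ell_j)+\ell_k(0)\ell_j(0)$. Subtracting the projection of Eq. (11) from Eq. (12) gives, for every polynomial $\varphi$ of degree less than $m$,

$$(\partial_t\omega,\varphi)+(\partial_s\omega,\varphi)+\omega(t,0)\varphi(0)=\eta\,\varphi(1).$$

The choice $\varphi=\omega$ yields

$$\frac d{dt}\|\omega\|^2+\omega(t,0)^2+\Delta(t,1)^2=\eta^2.\tag{B3}$$

Suppose first that $\eta=0$. The top coefficient $a=(\omega,\ell_{m-1})$ obeys $\dot a=-\ell_{m-1}(0)\,\omega(t,0)$. Testing with

$$\varphi=\Pi[(1-s)\omega]=(1-s)\omega+\frac{m\,a\,\ell_m}{2\sqrt{4m^2-1}}$$

therefore gives

$$\frac d{dt}\Big[\int_0^1(1-s)\omega^2ds+\frac{m\,a^2}{4m-2}\Big]=-\|\omega\|^2-\omega(t,0)^2.$$

The bracket lies between 0 and $\frac32\|\omega\|^2$, and $\|\omega\|$ is nonincreasing. Hence $\|\omega(t+3)\|^2\le\frac12\|\omega(t)\|^2$ for every $m$.

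For general $\eta$, split it into pieces supported on unit time intervals. By Eq. (B3), each piece produces a response of norm at most $\sup|\eta|$, which then decays geometrically. Thus $\sup\|\omega\|\le C\sup|\eta|$. Integrating Eq. (B3) bounds the endpoint term in $\delta$ and proves Eq. (B2).

### 3. An exact representation of the level-$m$ solution

For $0\le u\le T$, let $\tilde Y^u$ solve Eq. (6) after time $u$, with the initial segment

$$\tilde Y^u(t')=\kappa g(u)\,\Phi(t',u-\tau)\,\Delta(t',t'-u+\tau),\qquad u-\tau\le t'\le u.$$

Set it to zero at earlier times, and define

$$Y^u=\chi(u)^2R(\cdot,u)\mathbf e+\tilde Y^u,\qquad\mathcal C(t,t')=\int_0^tR(t,u)\,\mathbf e\,Y^u(t')^T\,du,$$

with $\mathcal C=0$ for $t\le0$. We claim that

$$P(t)=\mathcal C(t,t),\quad K(t,s)=\mathcal C(t-s,t-\tau)\mathbf e,\quad U(t,s)=\Phi(t-s,t)\,\mathcal C(t-s,t)^T\mathbf e.\tag{B4}$$

Indeed, differentiation gives

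$$\partial_t\mathcal C=A(t)\mathcal C+\kappa g(t)\mathbf e\mathbf e^T\mathcal C(t-\tau,t')+\mathbf e\,Y^t(t')^T,\tag{B5}$$

$$\partial_{t'}\mathcal C=\mathcal CA(t')^T+\kappa g(t')\,\mathcal C(t,t'-\tau)\mathbf e\mathbf e^T\qquad(t'>t).\tag{B6}$$

Insert the right sides of Eq. (B4) into the equations of Sec. II B, with $H=\Phi\,(U+\Delta)$.

- Equation (B6) gives the transport equation for $U$, and its boundary value is $P^T\mathbf e$.
- Equation (B5), for $t'<t<t'+\tau$, gives the differential form of Eq. (9). Its last term supplies the contribution of $\Delta$ to $H_1$.
- Differentiating $\mathcal C(t,t)$ gives Eq. (10), because $Y^t(t)=\chi^2\mathbf e+\kappa g(t)\Phi(t,t-\tau)\Delta(t,\tau)$.

For given $\Delta$, these equations determine $K$, $U(\cdot,\tau)$, $P$ and $U$ successively on each delay interval. Their solution is therefore unique, and Eq. (B4) follows.

By variation of constants and (B), for $u\le t\le T$,

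$$|\tilde Y^u(t)|\le C\Big[|\Delta(u,\tau)|+\int_0^\tau|\Delta(u-\tau+s,s)|\,ds\Big].$$

By Fubini's theorem, the right side has $L^2$ norm at most $C\delta$ on every $u$-interval of length $\tau$. The first part of $Y^u$ contributes exactly $p(t)$ to $P_{11}(t)$. Consequently

$$|P_{11}(t)-p(t)|\le CL\delta.\tag{B7}$$

### 4. Regularity in the lag

Fix $t$. By Eq. (B5), the columns of $\theta\mapsto\mathcal C(\theta,t)$ solve Eq. (6) with the force $\mathbf eY^\theta(t)^T$. We split this force into three parts and examine each response on $[t-\tau,t]$.

*(i) The part $\chi(\theta)^2\mathbf e[R(t,\theta)\mathbf e]^T$.* The response is bounded by $CL$. The adjoint equation

$$-\partial_\theta R(t,\theta)=R(t,\theta)A(\theta)+\kappa g(\theta+\tau)R(t,\theta+\tau)\mathbf e\mathbf e^T$$

shows that $R(t,\cdot)$ has $n+1$ bounded derivatives on each interval $(t-(k+1)\tau,\,t-k\tau)$, $0\le k\le n$. The delay maps these intervals onto one another. Induction on the order of differentiation in Eq. (B5) therefore bounds $n+1$ derivatives of the response on $(t-\tau,t)$ by $CL$. If $\chi$ is the step and $n=1$, the first derivative is instead the sum of a Lipschitz function and a force of bounded variation. In either case the $n$th derivative has total variation at most $CL$.

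*(ii) The part containing $\tilde Y^\theta$, for $\theta<t-(n+1)\tau$.* The response is bounded by $CL\delta$. It solves the homogeneous equation during the last $n+1$ delay intervals, and gains one derivative in each. Its first $n+1$ derivatives on $[t-\tau,t]$ are thus bounded by $CL\delta$.

*(iii) The part containing $\tilde Y^\theta$, for $\theta\ge t-(n+1)\tau$.* This force has $L^2$ norm at most $C\delta$ and acts for a bounded time. The response and its first derivative have $L^2$ norm at most $C\delta$, with no factor of $L$.

Multiplication by $\Phi(t-s,t)$ preserves all these bounds. Equations (B1), (B2) and (B4) now give

$$\delta\le CLm^{-n-1/2}(1+\delta)+Cm^{-1/2}\delta.$$

If $m^{n+1/2}/L$ is sufficiently large, both terms containing $\delta$ can be absorbed on the left. Then $\delta\le CLm^{-n-1/2}$, and Eq. (B7) proves Eq. (15).

### 5. Completion of the proof of Theorem 1

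The variance bounds in Eq. (16) follow from Eqs. (4), (14) and (15). The bound for the mean follows from Eq. (A6) and $|\nu-\nu^0|\le CL\sup|\Gamma-\Gamma_0|$.

Since $r_\pm(t,u)\ge1/2$ when $t-u$ is below a fixed small constant,

$$\alpha\le p_\pm(t)\le CL\qquad\text{if }\chi=1\text{ on }[t-1,t].\tag{B8}$$

For small $\mathcal E$, the ratio $Q=\lambda_+/\lambda_-$ is therefore at most $CL$, and it is approximated with relative error $O(\mathcal E)$. The identity $1-S=N/(Q+N-1)$ gives Eq. (17). ∎

## APPENDIX C: DERIVATION OF EQS. (19) AND (20)

Let $\boldsymbol\gamma$ and $\boldsymbol\rho$ be the $2\times2$ correlation matrices of AMM at the times $(t,t-k\tau)$. Define $C_k(t)=N\boldsymbol\rho/\beta^2$ for $\kappa_+$, and $C_k(t)=N(\boldsymbol\gamma-\boldsymbol\rho)/[(N-1)\beta^2]$ for $\kappa_-$. With $B=\kappa\hat g\,\mathbf e\mathbf e^T$, Eqs. (10)–(15) and (20)–(27) of Ref. [14] become

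$$\dot C_0=\hat AC_0+C_0\hat A^T+BC_1^T+C_1B+\mathbf e\mathbf e^T,\tag{C1}$$

$$\dot C_k=\hat A(t)C_k+C_k\hat A(t-k\tau)^T+B(t)C_{k-1}(t-\tau)+C_{k+1}(t)B(t-k\tau)\quad(k\ge1).\tag{C2}$$

The initial data vanish, and the closure is $C_{m+1}=C_m$. We regard $\hat A$ and $\hat g$ as given functions, so that this system is linear.

Take independent Wiener processes $W^0,W^1,\dots$ and consider the feed-forward chain

$$dZ^k(t)=\big[\hat A(t)Z^k(t)+B(t)Z^{k+1}(t-\tau)\big]dt+\mathbf e\,dW^k(t),$$

with $Z^k=0$ for $t\le0$. It is solved by steps, and its law is invariant under $k\to k+1$. The processes $Z^k(t-k\tau)$ are adapted to the filtration generated by the shifted noises $W^j(t-j\tau)$. They have no cross-variation for different $k$.

Itô's product rule shows that $\langle Z^0(t)Z^k(t-k\tau)^T\rangle$ satisfies Eqs. (C1) and (C2). This correlation vanishes for $t\le k\tau$, so the closure holds for $t\le m\tau$. By uniqueness it equals $C_k$ in that range. Finally,

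$$Z^0_1(t)=\sum_k\kappa^k\int_0^t\hat r^{(k)}(t,u)\,dW^k(u),$$

which gives Eq. (19). The statements about $S^{\rm AMM}$ follow from Eq. (4), since $\kappa_-^2\le1$ with equality for $N=2$.

Now let $t=\tau+\theta$ with $0<\theta<\tau$. Only $k=0,1$ contribute, and $r^{(1)}(t,u)$ vanishes for $u>\theta$. For $0\le u\le\theta$,

$$r^{(0)}=\Phi_{11}(\tau,0)+O(\theta),$$

$$r^{(1)}=\int_{u+\tau}^t\Phi_{11}(t,\sigma)g(\sigma)\Phi_{11}(\sigma-\tau,u)\,d\sigma=g(\tau)(\theta-u)+O(\theta^2).$$

Equation (18) gives

$$p_+-p_-=\frac N{N-1}\,g(\tau)\Phi_{11}(\tau,0)\,\theta^2+O(\theta^3).$$

Also $p_++(N-1)p_-=Np_+(\tau)+O(\theta)$. Equations (4) and (14) now yield Eq. (20). In Eq. (19) the two modes differ only through $\int(\hat r^{(1)})^2du=O(\theta^3)$, which proves the last assertion. ∎

## APPENDIX D: DERIVATION OF EQS. (21)–(24)

Let $R^o_\pm$ be the responses for the limiting constant or periodic coefficients. These coefficients differ from $A,g$ by $O(e^{-\alpha t})$, so variation of constants gives

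$$|R(t,u)-R^o(t,u)|\le C\int_u^t|R^o(t,\theta)|\,e^{-\alpha\theta}\big(|R(\theta,u)|+|R(\theta-\tau,u)|\big)\,d\theta.$$

By Gronwall's inequality, exponential decay of $R^o$ passes to $R$. If $R^o$ is only bounded, then $R$ is bounded and $R-R^o=O(e^{-\alpha u})$. Treating $\kappa_-g$ as a small perturbation in the same way proves the uniformity for large $N$ stated in Sec. III B.

In the NOSC state this gives (B) with fixed $M$ and $L$, and hence Eq. (21). Equations (14) and (B8) give $Q\le C$, so $|S|=|Q-1|/(Q+N-1)\le C/N$.

In the OSC state we use the Floquet decomposition for retarded equations [21]. It states that $R^o_-$ decays exponentially and that

$$R^o_+(t,u)=\dot z^o(t)\,q(u)^T+O(e^{-\alpha(t-u)}),$$

where $q$ is a nonzero periodic solution of the adjoint equation

$$-\dot q(u)=A^o(u)^Tq(u)+g^o(u+\tau)\,\mathbf e\,q_1(u+\tau).$$

If $q_1$ vanished identically, the first component of this equation would give $bq_2=0$, a contradiction. The period average $D$ of $q_1^2$ is therefore positive. We have

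$$r_+(t,u)=\dot x^o(t)\,q_1(u)+O(e^{-\alpha u}+e^{-\alpha(t-u)}).$$

Squaring and integrating gives the first part of Eq. (22). The second part follows from the decay of $R_-$ and Eq. (B8). Equations (22) and (B8) also imply $p_+\asymp1+t\,\dot x^o(t)^2$.

Both responses are bounded, so (B) holds with $L=T=t$. When $\beta^2t^4$ is small, Eq. (14) gives $\lambda_\pm=\beta^2p_\pm[1+O(\beta^2t^4)]$. Substitution into Eq. (4) proves Eq. (23).

Near a simple zero $t_j$ of $\dot x^o$ we have $\dot x^o(t')^2\asymp(t'-t_j)^2$. Each period contains at least one such zero, and only finitely many. For $t\ge N$, a neighborhood of each zero contributes an amount of order $\sqrt{N/t}$ to the integral of $1-S$, while the remainder contributes $O(N/t)$. For $t\le N$ the integrand is of order one. This proves Eq. (24). ∎
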